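# Distinguishing Formulae for Threshold-Based Behavioural Distances by Relation Refinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Threshold-based behavioural distances, such as the ε-bisimulation distance of Markov chains, measure the least error up to which one state simulates another. Forster, Schröder, Wild, König and Nora have shown that lower bounds on these distances are certified by modal formulae computable in polynomial time, both in a two-valued logic and in a quantitative logic of Sugeno modalities. Their proof solves a game and then runs a separate extraction algorithm for each logic. We give a simpler proof. The naive refinement loop for similarity already computes the two-valued formulae, if it keeps one formula per state and adds one conjunct whenever it deletes a pair. The quantitative formulae arise from these by substitution. The hypotheses are unchanged, and the bound on dag size drops from quartic to cubic.

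## 1 Introduction

A behavioural distance assigns to two states a number that says how far their behaviours differ. An upper bound on this number is certified by an approximate simulation. A lower bound is certified by a *distinguishing formula*, which holds at one state and fails by a given margin at the other. Forster et al. [8] study such formulae for *threshold-based* distances on coalgebras. This class contains the ε-distance, or Lévy-Prokhorov behavioural distance, of labelled Markov chains [5, 6], as well as standard distances on metric and fuzzy transition systems.

In the present work, we give a new proof of their main result [8, Theorems 5.9 and 6.13, Corollaries 5.12 and 6.14], in the following slightly stronger form. The terminology is recalled in Sections 2 and 3.

**Main Theorem.** *Let $\Lambda$ be a set of monotone $2$-to-$\mathcal V$ predicate liftings, let $X$ and $Y$ be finite coalgebras, and let $\varepsilon\in[0,1]$. For each $x\in X$ there are a two-valued formula $\chi_x$ and a quantitative formula $\chi_x^*$ that are $\varepsilon$-distinguishing for $(x,y)$ whenever $d_\Lambda(x,y)>\varepsilon$. These formulae have modal rank at most $|X||Y|$ and total dag size $O(|X|^2|Y|)$. They can be computed in polynomial time if either*

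- *(a) $\Lambda$ is polynomial-time solvable, or*
- *(b) a memoryless strategy is given that wins Spoiler's whole winning region in the codensity game up to $\varepsilon$.*

The original proof relates the distance to a game, computes a winning strategy, and builds a formula for each pair of states by induction on the number of remaining moves. It then repeats the construction for the quantitative logic, evaluating and renormalizing subformulae at every step. We replace this by two steps:

1. We attach one formula to each state of $X$ in the loop that computes ε-similarity (Section 3). Correctness is a single loop invariant. No game is used, except to connect hypothesis (b) to the loop.
2. We define the two-valued modalities inside the quantitative logic (Section 4). The quantitative result then needs no algorithm of its own, and no formula is ever evaluated.

These two sections contain the entire proof and use no result of [8]. Sections 5 and 6 are supplements. They give formulae that attain the distance exactly, and a short proof of the Kantorovich characterization from [8].

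**Related Work.** The framework, both generic logics and the theorem, with dag size $O(|X|^2|Y|^2)$, are due to Forster et al. [8], who build on an algorithm for metric transition systems [4]. Our theorem numbers and comparisons refer to their preprint; we have not checked the proofs in the conference version [9].

The closest precedent for our first step is the logical characterization of a priori ε-simulation by Tracol, Desharnais and Zhioua [15, Section 3.1], which extends [5]. It already uses one formula per state and applies a threshold modality to a disjunction of such formulae. It is an existence proof by induction on modal depth, without size bounds. We perform this step once per deleted pair, inside the standard refinement loop for similarity (cf. [11]). Recording formulae during refinement goes back to Cleaveland [3] and, for preorders, to Celikkan and Cleaveland [2]. Keeping one formula per state or block is familiar from characteristic formulae [1] and coalgebraic partition refinement [18].

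Our second step reads a truth value as a tolerance, in the spirit of robust semantics for temporal logic [7]. It uses a standard level-set property of the Sugeno integral [14], which also appears in [8, Lemmas 6.3 and 6.7] and which we prove directly. Shifts are used to move thresholds in [8] and in recent work on interpolation [10]. Witnesses for other distances and fixpoints are constructed in [12, 13, 16].

## 2 Preliminaries

All definitions in this section are from [8]. We write $\mathcal V=[0,1]$, with truncated addition $\oplus$ and truncated subtraction $\ominus$. The image of a set $A$ under a relation $R$ is $R[A]$. For $f\colon Z\to\mathcal V$ and $s\in\mathcal V$, we put $f_s=\{z\mid f(z)\ge s\}$.

*Coalgebras and distances.* Fix a set functor $F$ and a set $\Lambda$ of *monotone $2$-to-$\mathcal V$ predicate liftings*, that is, natural families of monotone maps $\lambda\colon 2^Z\to\mathcal V^{FZ}$. For a state $z$ of a coalgebra $\gamma\colon Z\to FZ$, we abbreviate
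$$\lambda^z(A)=\lambda(A)(\gamma(z)).$$
We use only that $\lambda^z(A)$ is monotone in $A$. For Markov chains one takes $\Lambda=\{P\}$, where $P^z(A)$ is the probability of moving from $z$ into $A$.

Fix finite coalgebras $\xi\colon X\to FX$ and $\zeta\colon Y\to FY$, and $\varepsilon\in\mathcal V$.

**Definition 2.1.** A relation $R\subseteq X\times Y$ is an *$\varepsilon$-simulation* if
$$\lambda^y(R[A])\ge\lambda^x(A)-\varepsilon\qquad\text{for all }(x,y)\in R,\ \lambda\in\Lambda,\ A\subseteq X.$$
The *distance* $d_\Lambda(x,y)\in\mathcal V$ is the infimum of all $\delta\in\mathcal V$ such that some $\delta$-simulation contains $(x,y)$.

Bisimulation distances are the special case where $\Lambda$ is closed under the *duals* $\overline\lambda^z(A)=1-\lambda^z(Z\setminus A)$.

*Logics.* The *two-valued formulae* are
$$\varphi::=\bot\mid\top\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\lambda_q\varphi\qquad(\lambda\in\Lambda,\ q\in\mathcal V).$$
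Satisfaction up to $\delta\in\mathcal V$ is defined by the usual Boolean clauses and
$$z\models_\delta\lambda_q\varphi\iff\lambda^z([\![\varphi]\!]_\delta)\ge q-\delta,$$
where $[\![\varphi]\!]_\delta$ is the set of states $w$ of the same coalgebra with $w\models_\delta\varphi$.

The *quantitative formulae* are
$$\psi::=\bot\mid\top\mid\psi\wedge\psi\mid\psi\vee\psi\mid\psi\oplus q\mid\psi\ominus q\mid\mathsf S^\lambda\psi .$$
They denote maps $[\![\psi]\!]\colon Z\to\mathcal V$. The symbols $\bot,\top,\wedge,\vee$ are read as $0,1,\min,\max$, and shifts act pointwise. Finally, $[\![\mathsf S^\lambda\psi]\!](z)=\mathsf S^\lambda([\![\psi]\!])(\gamma(z))$, where the *Sugeno modality* is
$$\mathsf S^\lambda(f)(a)=\sup_{s\in\mathcal V}\,\min\{s,\lambda(f_s)(a)\}.\tag{1}$$

**Definition 2.2.** A two-valued formula $\varphi$ is *$\varepsilon$-distinguishing* for $(x,y)$ if $x\models_0\varphi$ and $y\not\models_\varepsilon\varphi$. A quantitative formula $\psi$ is *$\varepsilon$-distinguishing* for $(x,y)$ if $[\![\psi]\!](y)<[\![\psi]\!](x)-\varepsilon$.

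*Complexity.* The *modal rank* of a formula is its nesting depth of modalities. The *dag size* of a family of formulae is the number of nodes when equal subformulae are shared.

**Definition 2.3.** The set $\Lambda$ is *polynomial-time solvable* if the following can be done in polynomial time. Given $\varepsilon$, $a\in FX$, $b\in FY$ and $R\subseteq X\times Y$, find $\lambda\in\Lambda$, $A\subseteq X$ and $B\subseteq Y$ such that
$$R[A]\subseteq B\quad\text{and}\quad\lambda(B)(b)<\lambda(A)(a)-\varepsilon,$$
or report that there are none.

This is [8, Definition 4.5], stated for the complement of the relation used there. The algorithms of [8] write both $\lambda$ and the number $\lambda(A)(a)$ into their output, so their time bounds presuppose that these are available in polynomial time along with $(A,B)$. We adopt the same convention.

## 3 Two-Valued Distinguishing Formulae

We start from the full relation and delete pairs until an ε-simulation remains. Each deletion is recorded as a conjunct.

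**Definition 3.1.** An *$\varepsilon$-defect* of $R\subseteq X\times Y$ is a tuple $(x,y,\lambda,A)$ such that $(x,y)\in R$ and
$$\lambda^y(R[A])<\lambda^x(A)-\varepsilon.$$

Thus $R$ is an ε-simulation iff it has no ε-defect.

**Algorithm 1** (Refinement with formulae). Put $R:=X\times Y$, and $\chi_x:=\top$ for all $x\in X$. While $R$ has an ε-defect, pick one, say $(x,y,\lambda,A)$, put $q=\lambda^x(A)$, and update
$$\chi_x:=\chi_x\wedge\lambda_q\bigvee_{u\in A}\chi_u,\qquad R:=R\setminus\{(x,y)\}.$$

The right-hand sides refer to the values before the update, and an empty disjunction is $\bot$.

**Theorem 3.2** (Two-valued distinguishing formulae). *Algorithm 1 stops after at most $|X||Y|$ rounds. At that point, $\chi_x$ is $\varepsilon$-distinguishing for $(x,y)$ whenever $d_\Lambda(x,y)>\varepsilon$. The formulae have modal rank at most $|X||Y|$ and total dag size $O(|X|^2|Y|)$.*

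*Proof.* We maintain the following invariant for all $u\in X$ and $v\in Y$:
$$u\models_0\chi_u,\qquad\text{and}\qquad v\models_\varepsilon\chi_u\ \Longrightarrow\ (u,v)\in R.\tag{2}$$
It holds initially. Consider a round, and put $\theta=\bigvee_{u\in A}\chi_u$. By (2), we have $A\subseteq[\![\theta]\!]_0$ in $X$ and $[\![\theta]\!]_\varepsilon\subseteq R[A]$ in $Y$. By monotonicity,
$$\lambda^x([\![\theta]\!]_0)\ge\lambda^x(A)=q,\qquad\lambda^y([\![\theta]\!]_\varepsilon)\le\lambda^y(R[A])<q-\varepsilon.$$
So the new conjunct satisfies $x\models_0\lambda_q\theta$ and $y\not\models_\varepsilon\lambda_q\theta$. The former preserves the first half of (2). The latter gives the second half for the deleted pair, and for all other pairs it persists because $\chi_x$ only gains a conjunct.

Each round deletes a pair, raises the maximal modal rank by at most one, and adds at most $|X|+1$ nodes to the dag. This gives the bounds. The final relation $R$ is an ε-simulation, so $d_\Lambda(x,y)>\varepsilon$ implies $(x,y)\notin R$. By (2), $\chi_x$ is then ε-distinguishing for $(x,y)$. ∎

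For the time bounds, it remains to find defects.

**Corollary 3.3** (Polynomial-time computation). *If $\Lambda$ is polynomial-time solvable, then Algorithm 1 can be run in polynomial time.*

*Proof.* In each round, apply Definition 2.3 to $\xi(x)$, $\zeta(y)$ and $R$ for every $(x,y)\in R$. Any solution $(\lambda,A,B)$ gives a defect $(x,y,\lambda,A)$ by monotonicity. Conversely, any defect gives a solution with $B=R[A]$. ∎

A strategy can take the place of the solver. In the *codensity game up to $\varepsilon$* [8, Definition 4.1], Spoiler moves from $(x,y)\in X\times Y$ to a pair of sets $(A,B)$ such that $\lambda^y(B)<\lambda^x(A)-\varepsilon$ for some $\lambda\in\Lambda$. Duplicator replies with a position in $A\times(Y\setminus B)$. A player who cannot move loses, and Duplicator wins infinite plays.

**Corollary 3.4** (Extraction from strategies). *Given a memoryless strategy $\sigma$ that wins Spoiler's whole winning region, Algorithm 1 can be run in polynomial time.*

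*Proof.* In each round, search for $(x,y)\in R$ at which $\sigma$ prescribes a move $(A,B)$ with $R[A]\subseteq B$. Such a move gives a defect by monotonicity. We show that the search succeeds whenever $R$ has a defect.

A defect $(x,y,\lambda,A)$ lets Spoiler play $(A,R[A])$ at $(x,y)$, and all replies lie outside $R$. By induction on the rounds, Spoiler therefore wins at every deleted pair and at every pair with a defect. So if $R$ has a defect, then $\sigma$ wins from some position in $R$. But if the search fails, Duplicator can answer every move of $\sigma$ from $R$ by a position in $R$, and so never loses. ∎

## 4 Quantitative Distinguishing Formulae

We next embed the two-valued logic into the quantitative one, so that satisfaction up to $\delta$ becomes truth to degree at least $1-\delta$.

**Definition 4.1.** The translation $\varphi\mapsto\varphi^*$ fixes $\bot$ and $\top$, commutes with $\wedge$ and $\vee$, and is given on modalities by
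$$(\lambda_q\varphi)^*=\mathsf S^\lambda\bigl(\varphi^*\ominus(1-q)\bigr)\oplus(1-q).$$

**Lemma 4.2** (Embedding). *For every state $z$ of a finite coalgebra $(Z,\gamma)$ and every $0\le\delta<1$,*
$$z\models_\delta\varphi\iff[\![\varphi^*]\!](z)\ge1-\delta.$$

*Proof.* We use induction on $\varphi$. The Boolean cases are immediate, with $\delta<1$ used for $\bot$. For $\lambda_q\varphi$, put $f=[\![\varphi^*]\!]\ominus(1-q)$ and $t=q-\delta$. The claim then reads
$$\lambda^z([\![\varphi]\!]_\delta)\ge t\iff\mathsf S^\lambda(f)(\gamma(z))\ge t.$$
Both sides hold if $t\le0$, so let $t>0$. Then $f(w)\ge t$ iff $[\![\varphi^*]\!](w)\ge1-\delta$, so $f_t=[\![\varphi]\!]_\delta$ by induction.

If $\lambda^z(f_t)\ge t$, then the term $s=t$ in (1) gives $\mathsf S^\lambda(f)(\gamma(z))\ge t$.

Suppose instead that $\lambda^z(f_t)<t$. Let $m$ be the largest value of $f$ below $t$, or $0$ if there is none; it exists because $Z$ is finite. The terms of (1) with $s\le m$ are at most $m$. For $s>m$ we have $f_s\subseteq f_t$, so the remaining terms are at most $\lambda^z(f_t)$. Hence $\mathsf S^\lambda(f)(\gamma(z))\le\max\{m,\lambda^z(f_t)\}<t$. ∎

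**Theorem 4.3** (Quantitative distinguishing formulae). *Theorem 3.2 and Corollaries 3.3 and 3.4 also hold with the formulae $\chi_x^*$ as output.*

*Proof.* Let $d_\Lambda(x,y)>\varepsilon$, so that $\varepsilon<1$. By Theorem 3.2, $x\models_0\chi_x$ and $y\not\models_\varepsilon\chi_x$. By Lemma 4.2,
$$[\![\chi_x^*]\!](x)=1\quad\text{and}\quad[\![\chi_x^*]\!](y)<1-\varepsilon.$$
The translation replaces each modal node of the dag by three nodes and preserves modal rank, so the size and time bounds carry over. ∎

This completes the proof of the Main Theorem.

## 5 Exact Witnesses

The update in Algorithm 1 does not mention $\varepsilon$, so a single run can serve all thresholds. Call $\lambda^x(A)-\lambda^y(R[A])$ the *gap* of a defect $(x,y,\lambda,A)$.

**Proposition 5.1.** *Run Algorithm 1 with threshold $0$, always picking a defect of maximal gap (which is possible, for instance, if $\Lambda$ is finite). Then for all $x\in X$ and $y\in Y$,*
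$$[\![\chi_x^*]\!](x)=1\quad\text{and}\quad[\![\chi_x^*]\!](y)=1-d_\Lambda(x,y).$$

*Proof.* The first equality follows from (2) and Lemma 4.2.

Let $0\le\varepsilon<d_\Lambda(x,y)$. As long as $R$ has an ε-defect, the chosen defect is one. So the run begins with a complete run for threshold $\varepsilon$, after which $y\not\models_\varepsilon\chi_x$. Later rounds only add conjuncts, so $[\![\chi_x^*]\!](y)<1-\varepsilon$ by Lemma 4.2. This proves '$\le$' in the second equality.

For '$\ge$', let $Q$ be a $\delta$-simulation containing $(x,y)$, with $\delta<1$. Induction on $\varphi$ shows $Q[[\![\varphi]\!]_0]\subseteq[\![\varphi]\!]_\delta$. Indeed, the Boolean cases are immediate, and if $(u,v)\in Q$ and $u\models_0\lambda_q\varphi$, then
$$\lambda^v([\![\varphi]\!]_\delta)\ge\lambda^v(Q[[\![\varphi]\!]_0])\ge\lambda^u([\![\varphi]\!]_0)-\delta\ge q-\delta.$$
Hence $y\models_\delta\chi_x$, that is, $[\![\chi_x^*]\!](y)\ge1-\delta$. This inequality is trivial for $\delta=1$, and we take the infimum over $\delta$. ∎

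**Example 5.2.** For Markov chains with rational probabilities, maximal gaps are found with the flow network of [5]. Let $\mu$ and $\nu$ be the successor subdistributions of $x$ and $y$. Join a source to each $u\in X$ with capacity $\mu(u)$, join each $v\in Y$ to a sink with capacity $\nu(v)$, and give the pairs in $R$ infinite capacity.

A cut with $A\subseteq X$ and $B\subseteq Y$ on the source side is finite iff $R[A]\subseteq B$, and then has capacity $\mu(X)-\mu(A)+\nu(B)$. A minimum cut, computable in polynomial time, therefore maximizes the gap $\mu(A)-\nu(R[A])$. The gap for $\overline P$ differs from this by the constant $\nu(Y)-\mu(X)$, and labels are treated one at a time. So for both the one-sided and the two-sided Lévy-Prokhorov behavioural distance, exact witnesses of cubic total dag size are computable in polynomial time.

## 6 Kantorovich Characterization

We finally reprove [8, Theorem 7.1], which is independent of the above. Here $X$ and $Y$ are arbitrary sets. Fix $r\colon X\times Y\to\mathcal V$, $a\in FX$ and $b\in FY$, and put $R_\delta=\{(x,y)\mid r(x,y)\le\delta\}$.

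Call $\delta\in\mathcal V$ *admissible* if $\lambda(R_\delta[A])(b)\ge\lambda(A)(a)-\delta$ for all $\lambda\in\Lambda$ and $A\subseteq X$. Call a pair of maps $f\colon X\to\mathcal V$, $g\colon Y\to\mathcal V$ *$r$-preserved* if $f(x)-g(y)\le r(x,y)$ for all $x,y$. The threshold-based and Kantorovich extensions of $r$ at $(a,b)$ are
$$\mathbf L=\inf\{\delta\mid\delta\text{ admissible}\},\qquad\mathbf K=\sup\{\mathsf S^\lambda(f)(a)\ominus\mathsf S^\lambda(g)(b)\mid\lambda\in\Lambda,\ (f,g)\ r\text{-preserved}\}.$$
The first half of the proof below is that of [8]. In the second half, maps with just two values remove the need for an approximation argument. As we recall, such maps are also used for the probabilistic case in [17].

**Theorem 6.1.** $\mathbf L=\mathbf K$.

*Proof.* '$\ge$': Let $\delta$ be admissible and let $(f,g)$ be $r$-preserved. For $s\ge\delta$ we have $R_\delta[f_s]\subseteq g_{s-\delta}$, so
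$$\mathsf S^\lambda(g)(b)\ge\min\{s-\delta,\lambda(g_{s-\delta})(b)\}\ge\min\{s,\lambda(f_s)(a)\}-\delta.$$
For $s<\delta$ the last expression is negative. Taking the supremum over $s$ gives $\mathbf K\le\delta$.

'$\le$': Let $0\le\delta<\mathbf L$. Then there are $\lambda$ and $A$ with $\lambda(B)(b)<q-\delta$, where $B=R_\delta[A]$ and $q=\lambda(A)(a)$. Let $f$ be $q$ on $A$ and $0$ elsewhere, and let $g$ be $q$ on $B$ and $q-\delta$ elsewhere. This pair is $r$-preserved, since $r(x,y)>\delta$ for $x\in A$ and $y\notin B$. The term $s=q$ in (1) gives $\mathsf S^\lambda(f)(a)\ge q$. Since $g_s\subseteq B$ for $s>q-\delta$, we also have $\mathsf S^\lambda(g)(b)\le q-\delta$. Hence $\mathbf K\ge\delta$. ∎

## 7 Conclusion

We have derived the polynomial-time computation of distinguishing formulae for threshold-based distances, in both logics of [8], from one loop invariant and one translation. The argument uses only monotonicity of the modalities and yields cubic dag size. The dag has only quadratically many modal nodes, and its cubic part consists entirely of disjunctions. We leave open whether these can be shared further to reach quadratic size in general.
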